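\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dH}{\,\mathrm d\mathcal H}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Conformal Alexandrov--Fenchel inequalities]{Conformal Alexandrov--Fenchel inequalities and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The almost-Schur lemma of Andrews, De~Lellis and Topping is a quadratic inequality between the volume and the total $\sigma_1$- and $\sigma_2$-curvatures. We show that on locally conformally flat $n$-manifolds it is the first of a chain of Alexandrov--Fenchel inequalities. If the Schouten tensor lies in the cone $\Gamma_m$ with $m\ge n/2$, then the normalized total $\sigma_k$-curvatures, $0\le k\le m$, form a log-concave sequence. The threshold $n/2$ is optimal.

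For conformal metrics on $\Sph^n$ with positive Schouten tensor, we prove that every inequality of the chain is quantitatively stable, in every dimension and with the optimal quadratic exponent. The analogous statement for convex bodies is false. For the almost-Schur lemma itself we obtain stability in the conformal class of every positive Einstein metric as soon as $m>n/2$. This addresses a question of K\"onig and Peteranderl.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The almost-Schur lemma}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge3$. By Schur's lemma, the scalar curvature $R$ equals its mean $\overline R$ when the trace-free Ricci tensor vanishes. Andrews \cite[Corollary B.20]{CLN} and De~Lellis and Topping \cite{DT} made this quantitative: if $\Ric\ge0$, then
\begin{equation}\label{eq:ADT}
\int_M (R-\overline R)^2\le \frac{4n(n-1)}{(n-2)^2}\int_M\Big|\Ric-\frac Rn g\Big|^2 .
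\end{equation}
Consider the Schouten tensor $A=\frac1{n-2}\big(\Ric-\frac{R}{2(n-1)}g\big)$ and the elementary symmetric functions $\sigma_k$ of its eigenvalues. We set
\[
p_k\coloneqq\binom nk^{-1}\sigma_k\qquad\text{and}\qquad I_k=I_k(g)\coloneqq\int_M p_k\,\mathrm d\!\vol_g,\qquad 0\le k\le n .
\]
Ge and Wang \cite{GW1,GW2} noticed that \eqref{eq:ADT} is equivalent to
\begin{equation}\label{eq:ADT2}
I_1^2\ge I_0I_2 ,
\end{equation}
and proved it for $n=3,4$ under the assumption $R\ge0$. K\"onig and Peteranderl \cite{KP} showed that \eqref{eq:ADT2} is quantitatively stable in the conformal class of the round $\Sph^3$. They asked for an extension to spheres of higher dimension and to other manifolds.

Inequality \eqref{eq:ADT2} has the shape of Minkowski's quadratic inequality for convex bodies, which is one of the Alexandrov--Fenchel inequalities between three consecutive quermassintegrals. We prove that the whole chain has a conformal counterpart, and we study its stability in all orders and dimensions.

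\subsection{Log-concavity of the total $\sigma_k$-curvatures}

Let $\Gamma_m$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_m>0$. We write $A\in\Gamma_m$ if this holds at every point. In particular, $A\in\Gamma_n$ means that $A$ is positive definite.

\begin{theorem}[Conformal Alexandrov--Fenchel inequalities]\label{thm:AF}
Let $(M,g)$ be locally conformally flat with $A\in\Gamma_m$, where $2\le m\le n$. Assume that $m\ge n/2$, or that $g$ has nonnegative sectional curvature. Then
\begin{equation}\label{eq:AF}\tag{AF}
I_k^2\ge I_{k-1}I_{k+1}\qquad\text{for } 1\le k\le m-1 .
\end{equation}
For each such $k$, equality holds if and only if $g$ has constant sectional curvature.
\end{theorem}

To compare this with known inequalities, let $g$ be conformal to the round metric $g_*$ on $\Sph^n$, and put $a_j=\log(I_j(g)/I_j(g_*))$. The sharp Sobolev and reverse Sobolev inequalities of Guan and Wang \cite{GuW} and of Ge, Wang and Wei \cite{GWW} say that the slope of the chord from $(n/2,0)$ to $(j,a_j)$ is nonincreasing in $j$. This formally implies \eqref{eq:AF} only for $|2k-n|\le2$. Theorem~\ref{thm:AF} says that $j\mapsto a_j$ is concave. If $n$ is even, then $a_{n/2}=0$ by the Chern--Gauss--Bonnet theorem. So for $A\in\Gamma_m$ with $m\ge n/2$, concavity contains all those inequalities of order at most $m$.

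\subsection{Stability in all orders and dimensions}

The deficit in \eqref{eq:AF} is
\[
\delta_k(g)\coloneqq 1-\frac{I_{k-1}I_{k+1}}{I_k^2}.
\]
Let $g_*$ be an Einstein metric and let $g$ be conformal to it. Following \cite{FP,KP}, but with the Yamabe parametrization of the conformal factor, we put
\[
\dist(g)\coloneqq\inf_{\lambda,\Psi}\Big(\|w-1\|_{W^{1,2}(g_*)}^2+\|w-1\|^4_{W^{1,4}(g_*)}\Big),\qquad w^{\frac4{n-2}}g_*=\lambda\Psi^*g .
\]
Here $\lambda>0$, and $\Psi$ runs through the conformal diffeomorphisms of $(M,g_*)$. Both $\delta_k$ and $\dist$ are invariant under $g\mapsto\lambda\Psi^*g$, and $\dist(g)\le2\vol(g_*)$. Our main result is the following.

\begin{theorem}[Quantitative stability for \eqref{eq:AF}]\label{thm:stab}
For every $n\ge3$ there is $c_n>0$ such that every conformal metric $g$ on the round $\Sph^n$ with $A>0$ satisfies
\[
\delta_k(g)\ge c_n\dist(g)\qquad\text{for } 1\le k\le n-1 .
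\]
\end{theorem}

For $k=1$ we can allow a larger cone and drop conformal flatness.

\begin{theorem}[Stability of the almost-Schur lemma]\label{thm:einstein}
Let $(M,g_*)$ be Einstein with positive scalar curvature, and let $n/2<m\le n$. There is $c_*>0$ such that every metric $g$ conformal to $g_*$ with $A\in\Gamma_m$ satisfies
\[
\delta_1(g)\ge c_*\dist(g).
\]
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i)]
\item The exponent $2$ of the $W^{1,2}$-norm is optimal in both theorems. Indeed, take $w=1+tv$, where $v$ is an eigenfunction of the Laplacian for a sufficiently large eigenvalue. Then $\delta_k=O(t^2)$, while the $W^{1,2}$-distance is of order $|t|$. We make no claim about the exponent $4$.
\item Theorem~\ref{thm:stab} has no counterpart in convex geometry. There, tangential bodies of a ball give equality in Alexandrov--Fenchel inequalities between quermassintegrals \cite[Section 7.6]{Sch}, so a small deficit does not in general force a body to be almost round.
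\item For $n=3$, the result of \cite{KP} needs only $R>0$ and is not contained in ours. We do not know whether Theorem~\ref{thm:stab} holds for $k\ge2$ in the cones $\Gamma_m$ with $\max\{k,n/2\}<m<n$. The constant $c_n$ is not explicit.
\end{enumerate}
\end{remarks}

\subsection{The threshold $n/2$}

Below $m=n/2$ the inequalities fail. At the threshold they hold, but they need not be stable.

\begin{proposition}\label{prop:examples}
Let $n\ge5$, and consider the conformal class of the round $\Sph^n$.
\begin{enumerate}[(i)]
\item If $2\le m<n/2$, there is a metric with $A\in\Gamma_m$ and $\delta_k<0$ for all $1\le k\le m-1$.
\item There are metrics $g_i$ with positive sectional curvature and $A\in\Gamma_{\lfloor n/2\rfloor}$ such that $\delta_k(g_i)\to0$ for all $1\le k<n/2-1$, while $\liminf_i\dist(g_i)>0$.
\end{enumerate}
\end{proposition}

\subsection{Context and related work}

\subsubsection*{Almost-Schur lemmas and the Bochner method}
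The proof of \eqref{eq:ADT} in \cite{DT} combines a Poisson equation with Bochner's formula. The same argument bounds the variance of $\sigma_k$ by the trace-free part of a Newton tensor \cite{GWX,Ch,Kw}. For $k\ge2$, those estimates are different from \eqref{eq:AF}. Shenfeld and van Handel \cite{SvH} proved the classical Alexandrov--Fenchel inequality by the Bochner method.

The work closest to Theorem~\ref{thm:AF} is that of Bi and Hu \cite{BH}. They prove log-concavity of weighted curvature integrals of hypersurfaces in hyperbolic space, using a linear equation, a polarized Reilly identity and G\aa rding's inequality. Section~\ref{sec:identity} uses the same scheme. What is new there is the curvature term for the Schouten tensor, and the fact that the cone condition alone gives it a sign when $m\ge n/2$. For related log-concavity results obtained through mixed volumes, see \cite{FW,Xu}.

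\subsubsection*{Stability of fully nonlinear conformal inequalities}
Stability of the Sobolev-type inequalities for $\sigma_k$ with $k<n/2$ was proved by Frank and Peteranderl \cite{FP} for $k=2$ on the sphere, by Peteranderl \cite{Pe} on locally conformally flat manifolds, and by Wu \cite{Wu} for $k=2$ on Einstein manifolds. These results bound the integral of highest order from below. In \eqref{eq:AF}, as in \cite{KP}, it is bounded from above.

\section{Proof strategy}

Theorem~\ref{thm:AF} follows from an identity that writes the deficit as a sum of two nonnegative terms. We prove it in Section~\ref{sec:identity}. For Theorem~\ref{thm:stab} we use the two steps of Bianchi and Egnell \cite{BE}. In the next two propositions, $1\le k\le n-1$, and the $g_i$ are conformal metrics on $(\Sph^n,g_*)$ with positive Schouten tensor.

\begin{proposition}[Global-to-local reduction]\label{prop:global}
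If $\delta_k(g_i)\to0$, then along a subsequence there are $\lambda_i>0$ and M\"obius transformations $\Psi_i$ with $\lambda_i\Psi_i^*g_i\to g_*$ in $C^1$.
\end{proposition}

\begin{proposition}[Local bound]\label{prop:local}
If $g_i\to g_*$ in $C^1$ and $\dist(g_i)>0$, then
\[
\liminf_{i\to\infty}\frac{\delta_k(g_i)}{\dist(g_i)}>0 .
\]
\end{proposition}

The first proposition is the harder one. Limits of the $g_i$ are only Lipschitz, and a priori they may have flat pieces and creases. The linear equation behind the deficit identity degenerates there. We therefore encode the metric in a convex body with $C^{1,1}$ boundary, on which the curvature measures have bounded densities. We then test the identity with tensors whose Codazzi defect is controlled by the curvature term of the identity.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Theorem~\ref{thm:AF}, $\delta_k\ge0$. If the assertion failed, there would be $k$ and a sequence with $\dist(g_i)>0$ and $\delta_k(g_i)/\dist(g_i)\to0$. Since $\dist$ is bounded, $\delta_k(g_i)\to0$. By Proposition~\ref{prop:global} and invariance, we may assume that $g_i\to g_*$ in $C^1$. This contradicts Proposition~\ref{prop:local}.
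\end{proof}

The two propositions are proved in Sections~\ref{sec:global} and~\ref{sec:local}, Theorem~\ref{thm:einstein} in Section~\ref{sec:einstein}, and Proposition~\ref{prop:examples} in Section~\ref{sec:examples}. Unless indicated otherwise, derivatives, norms and integrals refer to $g$, and symmetric tensors are identified with endomorphisms by means of $g$. A subscript $*$ refers to $g_*$.

\section{An identity for the deficit}\label{sec:identity}

Fix $1\le k\le n-1$. At each point we take components in an orthonormal eigenbasis of $A$, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$. We write $\lambda|a$ and $\lambda|ab$ for $\lambda$ with the indicated entries removed. For a vector $\mu$ of any length, $p_j(\mu)$ is the average of the products of $j$ entries with distinct indices.

For $0\le j\le n-1$, let $t_j$ be the normalized Newton tensor, which is diagonal with entries $\frac1np_j(\lambda|a)$. Then
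\begin{equation}\label{eq:newton}
\tr t_j=p_j,\qquad \langle t_j,A\rangle=p_{j+1},\qquad p_k\,g=k\,At_{k-1}+(n-k)\,t_k .
\end{equation}
The Hessian of $p_{k+1}$ at $A$, divided by $k(k+1)$, is the bilinear form
\[
P(X,Z)=\sum_{a\ne b}s_{ab}\,(X_{aa}Z_{bb}-X_{ab}Z_{ab}),\qquad s_{ab}\coloneqq\frac{p_{k-1}(\lambda|ab)}{n(n-1)},
\]
on symmetric tensors. It satisfies $P(g,Z)=\langle t_{k-1},Z\rangle$ and $P(A,Z)=\langle t_k,Z\rangle$. Finally, put
\[
\mathcal R\coloneqq At_{k-1}+t_k,\qquad Q(f,h)\coloneqq\int\mathcal R(\nabla f,\nabla h),\qquad Q(f)\coloneqq Q(f,f).
\]
Thus $\mathcal R_{aa}=\sum_{b\neq a}s_{ab}(\lambda_a+\lambda_b)$ and $\tr\mathcal R=2p_k$. For $k=1$ we have $\mathcal R=\Ric/(n(n-1))$.

We use the following standard facts from G\aa rding's theory \cite{Ga}. The cone $\Gamma_m$ is convex, and it is the component of $\{\sigma_m>0\}$ that contains the identity. If $A\in\Gamma_m$, then $\lambda|a\in\Gamma_{m-1}$, and $s\mapsto\sigma_m(A+sX)$ has only real zeros for every symmetric $X$.

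\begin{lemma}\label{lem:algebra}
Let $A\in\Gamma_m$ with $m\ge k+1$.
\begin{enumerate}[(i)]
\item The form $P$ is negative definite on $\{X:P(g,X)=0\}$.
\item If $m\ge n/2$, then $\mathcal R\ge\frac{2m-n}{2mn}\,p_k\,g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $p_{k+1}(A+sX)=p_{k+1}\prod_l(1+s\mu_l)$ with real $\mu_l$. If $P(A,X)=0$, then $\sum\mu_l=0$, and hence $k(k+1)P(X,X)=-p_{k+1}\sum\mu_l^2$. If this vanishes, then $A+sX\in\Gamma_{k+1}\subset\Gamma_2$ for all real $s$. So $\pm X\in\overline\Gamma_2$, which forces $X=0$. Thus $P$ has signature $(+,-,\dots,-)$. The claim follows since $P(g,g)=p_{k-1}>0$.

(ii) Fix $a$, and put $\mu=\lambda|a$, $x=p_k(\mu)>0$, $y=\lambda_ap_{k-1}(\mu)$ and $\theta=(n-m)/m\in[0,1]$. We claim that $y\ge-\theta x$. This is clear for $m=n$. For $m<n$ it follows from
\[
0<np_m=m\lambda_ap_{m-1}(\mu)+(n-m)p_m(\mu)
\]
and Newton's inequality $p_m(\mu)/p_{m-1}(\mu)\le p_k(\mu)/p_{k-1}(\mu)$. Using \eqref{eq:newton}, we conclude that
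\[
n\mathcal R_{aa}=x+y\ge\tfrac{1-\theta}2(x+|y|)\ge\tfrac{1-\theta}2\,p_k .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ibp}
Let $g$ be locally conformally flat. Then $\Div t_j=0$, and for all smooth functions $f,h$ and symmetric tensors $Z$,
\begin{gather}
\int P(\nabla^2f,Z)=-\int\sum_{a\ne b}s_{ab}\,\nabla_af\,(\nabla_aZ_{bb}-\nabla_bZ_{ab}),\label{eq:ibp}\\
\int P(\nabla^2f,g)=\int P(\nabla^2f,A)=0,\qquad \int P(\nabla^2f,\nabla^2h)=Q(f,h).\label{eq:bochner}
\end{gather}
For $k=1$, \eqref{eq:bochner} holds on every closed manifold.
\end{lemma}

\begin{proof}
We have $P(X,Z)=P^{ab}_{cd}X^c_aZ^d_b$, where $P^{ab}_{cd}$ is a constant multiple of
\[
\delta^{a\,b\,a_1\dots a_{k-1}}_{c\,d\,b_1\dots b_{k-1}}A_{a_1}^{b_1}\cdots A_{a_{k-1}}^{b_{k-1}} .
\]
The Cotton tensor vanishes, so $\nabla A$ is totally symmetric. Hence $\nabla_aP^{ab}_{cd}=0$, and in the same way $\Div t_j=0$. Integration by parts gives \eqref{eq:ibp}. The bracket in \eqref{eq:ibp} vanishes for $Z=g$ and for $Z=A$. Since the Weyl tensor vanishes, the curvature operator is diagonal with eigenvalues $\lambda_a+\lambda_b$. So for $Z=\nabla^2h$ the bracket equals $-(\lambda_a+\lambda_b)\nabla_ah$. This proves \eqref{eq:bochner}. For $k=1$, \eqref{eq:bochner} follows from the contracted Bianchi identity and Bochner's formula.
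\end{proof}

We put $D_k\coloneqq I_k^2/I_{k-1}-I_{k+1}=\delta_k\,I_k^2/I_{k-1}$.

\begin{proposition}\label{prop:identity}
Let $A\in\Gamma_{k+1}$, and assume that $g$ is locally conformally flat or that $k=1$. For $c\in\R$ and $f\in C^\infty(M)$, put $B=A+\nabla^2f-cg$. Then
\begin{equation}\label{eq:identity}
D_k\ge Q(f)-\int P(B,B),
\end{equation}
with equality if $c=I_k/I_{k-1}$. For this $c$ one can choose $f$ so that $P(g,B)=0$ everywhere.
\end{proposition}

\begin{proof}
By \eqref{eq:bochner}, the right side of \eqref{eq:identity} equals
\[
-\int P(A-cg,A-cg)=-I_{k+1}+2cI_k-c^2I_{k-1}.
\]
Its maximum in $c$ is $D_k$, attained at $c=I_k/I_{k-1}$. The condition $P(g,B)=0$ reads $\Div(t_{k-1}\nabla f)=cp_{k-1}-p_k$. This equation is solvable, because $t_{k-1}>0$ and the right side has integral zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AF}]
We have $\mathcal R\ge0$. If $m\ge n/2$, this is Lemma~\ref{lem:algebra}(ii). If the sectional curvature is nonnegative, it follows from $s_{ab}>0$ and $\lambda_a+\lambda_b\ge0$. Choose $c$ and $f$ as in the last part of Proposition~\ref{prop:identity}. By Lemma~\ref{lem:algebra}(i), both terms in \eqref{eq:identity} are nonnegative, which proves \eqref{eq:AF}.

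If equality holds, then $B=0$ and $\mathcal R(\nabla f,\nabla f)=0$. At a maximum point of $f$ we have $A=cg-\nabla^2f>0$. So $\mathcal R>0$, and hence $\nabla f=0$, near that point. The set of maximum points is therefore open, $f$ is constant, and $A=cg$. Since the Weyl tensor vanishes, $g$ has constant sectional curvature. The converse is clear.
\end{proof}

\section{Global-to-local reduction}\label{sec:global}

In this section $M=\Sph^n\subset\R^{n+1}$ and $g=\varphi^{-2}g_*$.

\subsection{Normalization}

The following lemma is a M\"obius invariant form of the known H\"older estimate for admissible metrics; compare \cite{TW}.

\begin{lemma}\label{lem:harnack}
Let $A\in\Gamma_m$ with $m>n/2$, and put $\alpha=2-n/m$. After replacing $g$ by a suitable $\lambda\Psi^*g$, we have $\frac12\le\varphi\le2^{2/\alpha}$.
\end{lemma}

\begin{proof}
Put $\phi=\varphi^{\alpha/2}$ and $\varrho(x,y)=|x-y|^\alpha/(\phi(x)\phi(y))$. This expression is unchanged by M\"obius transformations and by stereographic projection, provided that $\varphi$ denotes the conformal factor in the new coordinates. We claim that
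\[
\varrho(y,z)\le\varrho(y,x)+\varrho(x,z).
\]
Project from $z$ to $\R^n$. Then $\phi(x)\sim\kappa|x|^\alpha$ at infinity for some $\kappa>0$, and the claim becomes $\phi(x)\le\phi(y)+\kappa|x-y|^\alpha$. With Euclidean derivatives, and with $A$ regarded as a bilinear form,
\[
D^2\phi=\frac{\alpha\phi}2\Big(A+\frac{|D\varphi|^2\,\mathrm{Id}-(2-\alpha)D\varphi\otimes D\varphi}{2\varphi^2}\Big).
\]
The eigenvalues of the last term, and those of $D^2|x-y|^\alpha$, are nonnegative multiples of $(\alpha-1,1,\dots,1)\in\partial\Gamma_m$. Hence $D^2\phi\in\Gamma_m$. For $\kappa'>\kappa$, the function $\phi(x)-\kappa'|x-y|^\alpha$ attains its maximum. At a maximum point $x\ne y$ we would have $\kappa'D^2|x-y|^\alpha\ge D^2\phi$, so the left side would lie in $\Gamma_m$, which is false. Thus the maximum is at $y$, and the claim follows as $\kappa'\to\kappa$.

Now choose $y,z$ that maximize $\varrho$. By a M\"obius transformation and a scaling, we arrange that $z=-y$ and $\phi(y)=\phi(z)=1$. The triangle inequality gives $2^\alpha\phi(x)\le|x-y|^\alpha+|x-z|^\alpha\le2^{\alpha+1}$. Maximality gives $2^\alpha\phi(x)\ge\max\{|x-y|,|x-z|\}^\alpha\ge2^{\alpha/2}$.
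\end{proof}

We call $g$ \emph{normalized} if $A>0$ and $\frac14\le\varphi\le4$. By the lemma with $m=n$, it suffices to prove Proposition~\ref{prop:global} for normalized metrics.

\subsection{A convex body and its inverse}

Let $g$ be normalized. For $\omega\in\Sph^n$ put
\[
z=\varphi\,\omega+\nabla_*\varphi,\qquad r=\frac{|z|^2}{2\varphi},\qquad y=z-r\omega ,
\]
so that $|y|=r$. As an endomorphism, $A=\varphi(\nabla_*^2\varphi+\varphi-r)$. Hence $\varphi$ is the support function of a smooth, strictly convex body $K$, and $z$ is the boundary point with outer normal $\omega$. From now on we regard all quantities as functions of $z\in\partial K$; in particular $\varphi=z\cdot\omega$. The shape operator $W=(\nabla^2_*\varphi+\varphi)^{-1}$ of $\partial K$ satisfies $0<W<1/r\le8$. With $\mathcal H$ denoting surface measure, we have
\[
A=L^{-1}N,\qquad \mathrm d\!\vol_g=\det L\dH,\qquad\text{where}\quad L\coloneqq W/\varphi,\quad N\coloneqq 1-rW .
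\]
We identify $(T_\omega\Sph^n,g)$ isometrically with $\omega^\perp=T_z\partial K$ by $v\mapsto v/\varphi$. Then $p_j\,\mathrm d\!\vol_g=q_j\dH$ and $t_j\,\mathrm d\!\vol_g=\tau_j\dH$, where $q_j$ and $\tau_j$ are defined by
\begin{equation}\label{eq:densities}
\det(L+sN)=\sum_j\binom njq_js^j,\qquad L\cof(L+sN)=n\sum_j\binom{n-1}j\tau_js^j .
\end{equation}

For $e_0\in\R$ and $e\in\R^{n+1}$, let $\ell=e_0+e\cdot\omega$ and
\[
\psi=\ell/\varphi,\qquad\hat\psi=e_0r-e\cdot y,\qquad\xi=e_0\omega+e-\psi z\in\omega^\perp .
\]
Then
\begin{equation}\label{eq:psi}
\nabla\psi=\xi,\qquad\nabla\hat\psi=-A\xi,\qquad\nabla^2\psi=\hat\psi\,g-\psi A .
\end{equation}
The first two identities follow from $d\omega=W\,dz$ and
\begin{equation}\label{eq:differentials}
d\varphi=z\cdot d\omega,\qquad dr=\varphi^{-1}z\cdot N\,dz,\qquad dy=N\,dz-\omega\,dr .
\end{equation}
For the third, the conformal change of the connection gives
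\[
\varphi\nabla^2\psi=\nabla_*^2\ell-\psi\nabla_*^2\varphi-\langle\nabla_*\varphi,\nabla_*\psi\rangle_*\,g_*
\]
as bilinear forms. One then inserts $\nabla_*^2\ell=(e_0-\ell)g_*$ and the formula for $A$. Integrating $\Div(t_j\nabla\psi)$ with $\ell=1$ yields the Minkowski-type formulas
\begin{equation}\label{eq:minkowski}
\int_{\partial K}r\,q_j\dH=\int_{\partial K}\varphi^{-1}q_{j+1}\dH,\qquad 0\le j\le n-1 .
\end{equation}

Next we invert $\partial K$ in the unit sphere. This is a Euclidean version of the duality of conformal metrics in \cite{EGM}. Let $\hat z=z/|z|^2$, and let $S$ be the reflection in $z^\perp$. Then $d\hat z=|z|^{-2}S\,dz$. The outer unit normal of the inverted hypersurface is $-S\omega=y/r$, and \eqref{eq:differentials} gives $d(y/r)=r^{-1}SN\,dz$. Its shape operator is therefore
\begin{equation}\label{eq:inverse}
\hat W=2\varphi\,SNS .
\end{equation}
This is positive, so the hypersurface bounds a convex body $\hat K$. Its support function is $\hat\varphi=1/(2r)$, and $\hat r=1/(2\varphi)$. It follows that $\hat L=2|z|^2SNS$ and $\hat N=\frac12|z|^2SLS$. Thus $\hat K$ is the body of another normalized metric $\hat g$, and
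\begin{equation}\label{eq:duality}
\hat q_j\dH(\hat z)=2^{n-2j}q_{n-j}\dH(z),\qquad\delta_{n-k}(\hat g)=\delta_k(g).
\end{equation}

The $q_j$ are uniformly bounded. Moreover, $I_0(g)$ and $I_n(g)=2^{-n}I_0(\hat g)$ are bounded from below. By Theorem~\ref{thm:AF}, all normalized metrics therefore satisfy
\begin{equation}\label{eq:Ibounds}
C^{-1}\le I_j\le C,\qquad 0\le j\le n .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $g_i$ be normalized. Along a subsequence, the bodies $K_i$ and $\hat K_i$ converge to convex bodies $K$ and $\hat K$ with $C^{1,1}$ boundaries that are inverse to each other. Define $L,N,q_j,\tau_j$ almost everywhere on $\partial K$ by the formulas above. Then $L,N\ge0$, and for continuous $F(z,\omega)$ and $\xi(z,\omega)\in\omega^\perp$,
\[
\int_{\partial K_i}Fq_j\dH\to\int_{\partial K}Fq_j\dH,\qquad \int_{\partial K_i}F\tau_j(\xi,\xi)\dH\to\int_{\partial K}F\tau_j(\xi,\xi)\dH .
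\]
The formulas \eqref{eq:differentials}--\eqref{eq:inverse} and the first identity in \eqref{eq:duality} hold for $K$.
\end{lemma}

\begin{proof}
The bodies lie between two fixed balls centered at the origin, and their curvatures are at most $8$. So, along a subsequence, their boundaries are locally graphs of functions $h_i$ that converge in $C^1$ and weakly-$*$ in $W^{2,\infty}$.

The Newton tensors $T_l=\partial\sigma_{l+1}$ satisfy $WT_l(W)=\sigma_{l+1}(W)-T_{l+1}(W)$. By \eqref{eq:densities}, $q_j$ and the entries of $\tau_j$ are therefore linear combinations of minors of $W$, including the constant $1$. By the Cauchy--Binet formula, they are linear combinations of minors of $D^2h_i$, with coefficients that are continuous in $(x,h_i,Dh_i)$. Minors of Jacobian matrices are weakly-$*$ continuous in $W^{1,\infty}$ \cite[Section 8.3]{Da}. This gives the convergence, and with it \eqref{eq:minkowski}. The other formulas hold wherever $\omega$ is differentiable, and $L,N\ge0$ because $K$ and $\hat K$ are convex.
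\end{proof}

\subsection{Limits with vanishing deficit}

The next lemma is the main step. It turns a vanishing deficit into a pointwise equation.

\begin{lemma}\label{lem:key}
In the situation of Lemma~\ref{lem:limit}, suppose that $\delta_k(g_i)\to0$, and let $c=\lim I_k(g_i)/I_{k-1}(g_i)>0$. Then $q_k=c\,q_{k-1}$ almost everywhere on $\partial K$.
\end{lemma}

\begin{proof}
\emph{Step 1: Test tensors.} Fix $F\in C^1(\R^{n+1})$ and $e\in\R^{n+1}$, and let $e_0=0$. For $g=g_i$ consider
\[
Z=F(y)\,g\qquad\text{or}\qquad Z=F(y)\,Z^0,\quad Z^0\coloneqq d\psi\otimes d\psi+\psi\hat\psi\,g .
\]
These tensors are bounded uniformly in $i$. For $a\ne b$, \eqref{eq:psi} gives
\[
\nabla_aZ^0_{bb}-\nabla_bZ^0_{ab}=\xi_a(\hat\psi-\psi\lambda_a)-\xi_a(\hat\psi-\psi\lambda_b)=\psi\,\xi_a(\lambda_b-\lambda_a).
\]
The coordinates of $y$ are functions of the form $\hat\psi$, so $|\nabla_aF(y)|\le C\lambda_a$. For both choices of $Z$, therefore,
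\begin{equation}\label{eq:defect}
|\nabla_aZ_{bb}-\nabla_bZ_{ab}|\le C(\lambda_a+\lambda_b).
\end{equation}

Take $c_i=I_k/I_{k-1}$, $f$ and $B$ as in the last part of Proposition~\ref{prop:identity}. Then $Q(f)$ and $-\int P(B,B)$ are nonnegative and at most $D_k$, and $D_k\to0$ by \eqref{eq:Ibounds}. By \eqref{eq:ibp} and \eqref{eq:defect},
\[
\Big|\int P(\nabla^2f,Z)\Big|\le C\int\sum_a\mathcal R_{aa}|\nabla_af|\le C\sqrt{I_k\,Q(f)}\to0 .
\]
Since $s_{ab}>0$ and $\sum s_{ab}=p_{k-1}$, we have
\begin{equation}\label{eq:Pbound}
|P(X,X')|\le Cp_{k-1}|X||X'| .
\end{equation}
The tensor $Z'=Z-p_{k-1}^{-1}P(g,Z)\,g$ is thus bounded, and $P(g,Z')=0$. By Lemma~\ref{lem:algebra}(i) and the Cauchy--Schwarz inequality for $-P$,
\[
|P(B,Z)|=|P(B,Z')|\le C\sqrt{-P(B,B)\,p_{k-1}} .
\]
So $\int P(B,Z)\to0$ as well. Subtracting, we obtain $\int\langle t_k-c_it_{k-1},Z\rangle\to0$. By Lemma~\ref{lem:limit},
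\begin{gather}
\int_{\partial K}F(y)\,(q_k-cq_{k-1})\dH=0,\label{eq:scalar}\\
\int_{\partial K}F(y)\Big((\tau_k-c\tau_{k-1})(\xi,\xi)+\psi\hat\psi\,(q_k-cq_{k-1})\Big)\dH=0.\label{eq:tensor}
\end{gather}
These identities say that the images under $y$ of certain finite signed measures vanish. They therefore hold for all bounded Borel functions $F$. The bracket in \eqref{eq:tensor} is a quadratic form in $e$. After polarization, we may thus also take for $e$ a bounded Borel function of $y$.

\emph{Step 2: Points outside the nontrivial faces of $\hat K$.} Recall that $y/|y|$ is the outer normal of $\hat K$ at $\hat z$, and that $1/(2|y|)$ is the value of the support function of $\hat K$ in this direction. Hence the level sets of $y$ are the inverses of the exposed faces of $\hat K$.

Let $e(y)$ be a unit vector parallel to the face with normal $y/|y|$ if that face has more than one point, and let $e(y)=0$ otherwise. A Borel choice is the normalized difference of the lexicographically largest and smallest points of the face. Put $G=\{z\in\partial K:e(y)\ne0\}$.

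If $E\subset\partial K\setminus G$ is compact, then $\mathbf 1_E=\mathbf 1_{y(E)}\circ y$. So \eqref{eq:scalar} gives $\int_E(q_k-cq_{k-1})\dH=0$. This proves the assertion outside $G$.

\emph{Step 3: The nontrivial faces.} Let $z\in G$ be a point at which $\omega$ is differentiable, and let $e=e(y)$. From $e\cdot y=0$ we get $\hat\psi=0$ and $\psi=2e\cdot z/|z|^2$. Thus $\xi=Se$, which is a unit vector. The normal of $\hat K$ is constant on the face, and the face is convex and contains $\hat z$. Differentiating along segments that start at $\hat z$ gives $\hat We=0$. By \eqref{eq:inverse}, $N\xi=0$.

Consequently $L\cof(L+sN)\xi=\det(L+sN)\xi$, and \eqref{eq:densities} yields $\tau_j(\xi,\xi)=q_j/(n-j)$. We now use \eqref{eq:scalar} with $F=|e(y)|^2$, and \eqref{eq:tensor} with $F=1$ and $e=e(y)$. They read
\[
\int_Gq_k\dH=c\int_Gq_{k-1}\dH,\qquad \frac1{n-k}\int_Gq_k\dH=\frac c{n-k+1}\int_Gq_{k-1}\dH .
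\]
Hence both integrals vanish, and $q_k=q_{k-1}=0$ almost everywhere on $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
We normalize the $g_i$ and pass to a subsequence as in Lemma~\ref{lem:limit}. We apply Lemma~\ref{lem:key} to the $g_i$ with index $k$, and to the $\hat g_i$ with index $n-k$. Since $I_{k+1}/I_k\to c$, \eqref{eq:duality} gives
\[
q_{k+1}=c\,q_k=c^2q_{k-1}\qquad\text{almost everywhere on }\partial K .
\]

Let $\Omega=\{q_k>0\}$. At almost every point of $\Omega$ we have equality in Newton's inequality, and this forces $N=cL$. Indeed, the binary form $\det(s_1L+s_2N)$ is a product of real linear factors, and its derivative $\partial_1^{n-k-1}\partial_2^{k-1}$ is a positive multiple of $(s_1+cs_2)^2$. A multiple zero of the derivative of a real-rooted polynomial is a zero of the polynomial, with multiplicity larger by one. Going back through the $n-2$ derivatives, we find that the form is a multiple of $(s_1+cs_2)^n$.

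Thus $q_j=c^jq_0$ on $\Omega$, and $q_{k-1}=q_k=0$ outside $\Omega$. Formula \eqref{eq:minkowski} with $j=k-1$ gives $\int_\Omega rq_0\dH=c\int_\Omega\varphi^{-1}q_0\dH$. So the contribution of $\Omega$ to \eqref{eq:minkowski} cancels for every $j$, and
\[
\int_{\partial K\setminus\Omega}r\,q_j\dH=\int_{\partial K\setminus\Omega}\varphi^{-1}q_{j+1}\dH,\qquad 0\le j\le n-1 .
\]
By induction upward and downward from $j=k$, all $q_j$ vanish almost everywhere outside $\Omega$. But $\det(L+N)>0$, since $L,N\ge0$ and $r\varphi L+N=1$. Therefore $\Omega$ has full measure.

The equation $N=cL$ means that $dz=\rho\,d\omega$ with $\rho=r+c/\varphi$. By \eqref{eq:differentials} it also gives $dr=c\varphi^{-2}d\varphi$. So the Lipschitz functions $\rho$ and $z-\rho\omega$ are constant, and $K$ is a ball. Its support function $\ell$ is a positive affine function, so $\ell^{-2}g_*$ is round. The $\varphi_i$ converge uniformly to $\ell$, and by convexity they converge in $C^1$. A fixed M\"obius transformation and scaling complete the proof.
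\end{proof}

\section{Local bound}\label{sec:local}

The metrics are close to $g_*$ only in $C^1$, so their curvatures may oscillate and concentrate. Integration by parts will take the place of a Taylor expansion.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $\delta_k(g_i)/\dist(g_i)\to0$ along a subsequence. We mostly omit the index $i$. Write $g=\varphi^{-2}g_*$, and let $\ell$ be the $L^2(g_*)$-projection of $\varphi$ onto the affine functions. Then $\ell\to1$. After multiplying $g$ by constants that tend to $1$, we may assume that $\ell^{-2}g_*$ has curvature $1$. Put
\[
u=\log\frac\ell\varphi,\qquad \varepsilon=\|u\|_{C^1}\to0,\qquad E=\sum_{j=0}^k\int p_j|\nabla u|^2 .
\]
The function $\varphi-\ell=\ell(e^{-u}-1)$ has $g_*$-mean zero, so Poincar\'e's inequality gives $\|u\|_{W^{1,2}}^2\le CE$. Hence $0<\dist(g)\le CE$. By \eqref{eq:Ibounds}, $E\to0$ and $D_k=o(E)$. Along a subsequence, $U_i\coloneqq u/\sqrt E$ converges to some $U$, weakly in $W^{1,2}$ and strongly in $L^2$. Since $(\varphi-\ell)/\sqrt E\to-U$, the function $U$ is orthogonal to the affine functions.

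The metric $e^{-2u}g$ has curvature $1$. The transformation law of the Schouten tensor therefore gives
\begin{equation}\label{eq:Bu}
\begin{aligned}
B\coloneqq A+\nabla^2u-\tfrac12g&=\tfrac12\big(e^{-2u}-1+|\nabla u|^2\big)g-du\otimes du\\
&=-u\,g+O(u^2+|\nabla u|^2).
\end{aligned}
\end{equation}
In particular, $\nabla^2u=\frac12g-A+O(\varepsilon)$.

\emph{Step 1: Two weighted estimates.} Let $1\le j\le k$. Since $A>0$, we have $0\le t_{j-1}\le p_{j-1}g$ and $0\le At_{j-1}\le p_jg$. Therefore
\[
0=\int\Div\big(|\nabla u|^2t_{j-1}\nabla u\big)\ge\big(\tfrac12-C\varepsilon\big)\int p_{j-1}|\nabla u|^2-3\int p_j|\nabla u|^2 .
\]
Iterating this and using Lemma~\ref{lem:algebra}(ii), we get
\begin{equation}\label{eq:coercive}
E\le C\int p_k|\nabla u|^2\le C\,Q(u).
\end{equation}
Similarly, for every smooth $v$, the identity $\int\Div(v^2t_{j-1}\nabla u)=0$ gives
\[
\int p_jv^2\le C\int p_{j-1}v^2+C\varepsilon^2\int p_{j-1}|\nabla v|^2 .
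\]
We iterate this with $v=U_i-H$, where $H$ is a fixed smooth function. Since $\int p_j|\nabla v|^2$ stays bounded for $j\le k$, we obtain
\begin{equation}\label{eq:strong}
\limsup_{i\to\infty}\int p_{k-1}(U_i-H)^2\le C\|U-H\|^2_{L^2(g_*)},
\end{equation}
with $C$ independent of $H$.

\emph{Step 2: Limits.} The bodies $K_i$ converge to the unit ball. By Lemma~\ref{lem:limit}, $t_j\,\mathrm d\!\vol_g$ converges weakly to $\frac{2^{-j}}n\,\mathrm{Id}\,\mathrm d\omega$, where $\mathrm d\omega=\mathrm d\!\vol_{g_*}$. By \eqref{eq:newton}, $\mathcal R=\frac1k(p_kg-(n-2k)t_k)$. By \eqref{eq:strong}, we may replace $U_i$ by a fixed smooth function, up to an error that is arbitrarily small in $L^2(p_{k-1}\,\mathrm d\!\vol_g)$. With $\kappa=2^{1-k}$, it follows for every smooth $H$ that
\begin{gather*}
\int p_{k-1}U_i^2\to\kappa\int U^2\,\mathrm d\omega,\qquad Q(H)\to\frac\kappa n\int|\nabla_*H|^2\,\mathrm d\omega,\\
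\int U_i\langle t_{k-1},\nabla^2H\rangle\to\frac\kappa n\int U\Delta_*H\,\mathrm d\omega .
\end{gather*}

\emph{Step 3: The spectral gap.} By \eqref{eq:Bu}, \eqref{eq:Pbound} and Step~2, $\int P(B,B)=\int p_{k-1}u^2+O(\varepsilon E)$. We apply \eqref{eq:identity} with $f=u$ and $c=\frac12$. Since $D_k=o(E)$, this gives
\begin{equation}\label{eq:upper}
\limsup_{i\to\infty}Q(U_i)\le\kappa\int U^2\,\mathrm d\omega .
\end{equation}
In view of \eqref{eq:coercive}, $U\ne0$. On the other hand, \eqref{eq:bochner} and \eqref{eq:Bu} give
\[
Q(U_i,H)=\frac1{\sqrt E}\int P(B,\nabla^2H)=-\int U_i\langle t_{k-1},\nabla^2H\rangle+O(\sqrt E).
\]
Since $Q\ge0$, we have $Q(U_i)\ge2Q(U_i,H)-Q(H)$. We let $i\to\infty$, and then let $H\to U$ in $W^{1,2}$. Together with \eqref{eq:upper}, this yields
\[
\int|\nabla_*U|^2\,\mathrm d\omega\le n\int U^2\,\mathrm d\omega .
\]
But $U$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, so the left side is at least $2(n+1)\int U^2\,\mathrm d\omega$. This contradicts $U\neq0$.
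\end{proof}

\section{The almost-Schur lemma on Einstein manifolds}\label{sec:einstein}

For $k=1$ the auxiliary equation is a Poisson equation, and we can estimate its solution directly.

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
Scale so that $\Ric_{g_*}=(n-1)g_*$, and write $g=\varphi^{-2}g_*$. We may assume that $C^{-1}\le\varphi\le C$. On the round sphere this is Lemma~\ref{lem:harnack}. Otherwise $(M,g_*)$ is not conformal to the sphere. In that case Trudinger and Wang \cite[Theorem A]{TW} proved that $\max\varphi\le C\min\varphi$ for all conformal metrics with $A\in\Gamma_m$, $m>n/2$.

The function $v=\varphi^{(n-2)/2}$ satisfies
\begin{equation}\label{eq:yamabe}
\Delta v=\tfrac{n-2}2\,\sigma_1v-\tfrac{n(n-2)}4\,v^{\frac{n+2}{n-2}} .
\end{equation}
Integrating, we see that $I_1$ and $c=I_1/I_0$ are bounded above and below. So $D_1$ is comparable to $\delta_1$. Let $f$ have mean zero and solve $\Delta f=nc-\sigma_1$, and put $B=A+\nabla^2f-cg$. Proposition~\ref{prop:identity} and Lemma~\ref{lem:algebra}(ii) give
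\begin{equation}\label{eq:k1}
\int\sigma_1|\nabla f|^2+\int|B|^2\le CD_1 .
\end{equation}
Since $\dist$ is bounded, we may assume that $D_1$ is small.

\emph{Step 1: $f$ is bounded.} Since $\sigma_1>0$, we have $\Delta(-f)\ge-C$. By \eqref{eq:yamabe}, also $\Delta(f+\Lambda v)\ge-C$ for a large constant $\Lambda$. The metrics $g$ are uniformly equivalent to $g_*$, so the bound for subsolutions \cite[Theorem 8.17]{GT} gives $\|f\|_\infty\le C(\|f\|_2+1)$. Moreover,
\[
\|f\|_2^2\le C\int|\nabla f|^2=C\int f(\sigma_1-nc)\le C\|f\|_\infty .
\]
Hence $\|f\|_\infty\le C$.

\emph{Step 2: $f$ is small.} We compute
\[
\Div(|\nabla f|^2\nabla f)=(n+2)c\,|\nabla f|^2-(\sigma_1g+2A-2B)(\nabla f,\nabla f),
\]
and note that $|A|\le\sigma_1$ in $\Gamma_2$. We multiply by $f-\min f$ and integrate. By \eqref{eq:k1} and Step~1,
\[
\|\nabla f\|_4^4\le CD_1+C\sqrt{D_1}\,\|\nabla f\|_4^2 ,
\]
so $\|\nabla f\|_4^4\le CD_1$. Integrating the same identity without a weight now gives $\|\nabla f\|_2^2\le CD_1$. Thus $\|f\|_{W^{1,2}}^2+\|f\|_{W^{1,4}}^4\le CD_1$.

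\emph{Step 3: The corrected metric.} Let $\tilde\varphi=e^f\varphi$. We compute the trace-free Schouten tensor of $e^{-2f}g=\tilde\varphi^{-2}g_*$ in two ways and obtain
\[
\tilde\varphi^{-1}(\nabla_*^2\tilde\varphi)^\circ=B+(df\otimes df)^\circ ,
\]
where $\circ$ denotes the trace-free part. With Bochner's formula and Step~2, this gives
\[
\frac{n-1}n\int\Delta_*\tilde\varphi\,(\Delta_*\tilde\varphi+n\tilde\varphi)\,\mathrm d\!\vol_{g_*}=\|(\nabla_*^2\tilde\varphi)^\circ\|_{L^2(g_*)}^2\le CD_1 .
\]
By the Lichnerowicz--Obata theorem, the positive eigenvalues of $-\Delta_*$ are at least $n$, and $n$ occurs only on the round sphere. Let $\ell$ be the projection of $\tilde\varphi$ onto the eigenspaces for $0$ and $n$, and put $\rho=\tilde\varphi-\ell$. Then $\|\ell\|_{C^1}+\|\rho\|_\infty\le C$ and $\|\rho\|^2_{W^{2,2}(g_*)}\le CD_1$. Integration by parts gives
\[
\|\nabla_*\rho\|_4^4\le C\|\rho\|_\infty^2\|\nabla_*^2\rho\|_2^2\le CD_1 .
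\]
Since $D_1$ is small, $\ell$ is bounded away from zero. Hence $\lambda\Psi^*(\ell^{-2}g_*)=g_*$ for a conformal diffeomorphism $\Psi$ and a number $\lambda$ that is bounded above and below. Relative to $\ell^{-2}g_*$, the metric $g$ has the conformal factor $(\varphi/\ell)^{-2}$. The function $\varphi/\ell=e^{-f}(1+\rho/\ell)$ is bounded above and below. The estimates for $f$ and $\rho$ therefore give $\dist(g)\le CD_1$.
\end{proof}

\section{Rotationally symmetric examples}\label{sec:examples}

The first example joins two spheres of different radii, as in the counterexample of \cite{DT}. The second is modelled on the cap bodies of convex geometry.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Consider $g=e^{2h(t)}(dt^2+g_{\Sph^{n-1}})$, and put $b=\frac12(1-h'^2)$. The round sphere of radius $\rho$ corresponds to $e^h=\rho\operatorname{sech}(t-T)$. The tensor $A$ has the eigenvalue $e^{-2h}b$ with multiplicity $n-1$, and the eigenvalue $-e^{-2h}(h''+b)$. Hence
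\begin{equation}\label{eq:rot}
I_j=\frac{|\Sph^{n-1}|}n\int_\R e^{(n-2j)h}\,b^{j-1}\big((n-2j)b-jh''\big)\,\mathrm dt ,
\end{equation}
and $A\in\Gamma_m$ wherever $b>0$ and $(n-2m)b>mh''$.

(i) Let $\gamma=\frac{n-2m}{2m}>0$ and $v=e^{\gamma h}$. The two conditions become $|v'|<\gamma v$ and $v''<\gamma^2v$. They hold for round metrics and are preserved under sums. So they hold for
\[
v=\operatorname{sech}^\gamma(t-T)+2^\gamma\operatorname{sech}^\gamma(t+T).
\]
In the stereographic coordinate centered at either pole, the conformal factor is smooth and has a nondegenerate maximum at the origin. So $g$ extends to $\Sph^n$, with $A>0$ at the poles. The functions $h'$ and $h''$ are bounded uniformly in $T$. We split \eqref{eq:rot} at $t=0$, translate each half, and let $T\to\infty$. Dominated convergence gives
\[
I_j\to2^{-j}|\Sph^n|\,(1+2^{n-2j}),\qquad 0\le j\le m .
\]
This sequence is strictly log-convex, which proves (i).

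(ii) Choose smooth functions $\eta_i$ with $\eta_i(t)=t$ for $t\le1$, with $0<\eta_i'\le1$, with $\eta_i'=1$ near $+\infty$, and with $\eta_i'\to0$ pointwise on $(1,\infty)$. Define $h$ by $h'=-\tanh\eta_i$ and $h(0)=0$. The metric $g_i$ is round near both poles. Since $b>0$ and $h''<0$, it has positive sectional curvature and $A\in\Gamma_{\lfloor n/2\rfloor}$.

For $t>1$ we have $h'\le-\tanh1$, and as $i\to\infty$,
\[
h'\to-\tanh1,\qquad h''\to0,\qquad b\to\tfrac12\operatorname{sech}^21 .
\]
For $j<n/2$, dominated convergence in \eqref{eq:rot} gives
\[
I_j\to2^{-j}V,\qquad V\coloneqq|\Sph^{n-1}|\Big(\int_{-\infty}^1\operatorname{sech}^nt\,\mathrm dt+\frac{\operatorname{sech}^n1}{n\tanh1}\Big).
\]
Thus $\delta_k(g_i)\to0$ whenever $k+1<n/2$. Since $\log\operatorname{sech}$ is strictly concave, $V>|\Sph^n|$. The quotient $I_1/I_0^{(n-2)/n}$ therefore tends to $\frac12V^{2/n}$, which is larger than its value at $g_*$. This quotient is invariant under $g\mapsto\lambda\Psi^*g$, and it is continuous at $w=1$ with respect to the $W^{1,2}$-norm. Hence $\liminf_i\dist(g_i)>0$.
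\end{proof}

\end{document}
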